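\documentclass[oneside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{Hypo}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of a recurrence criterion]
{A short proof of the recurrence criterion for generalized reinforced random walks on integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the criterion of Raimond and Schapira for the recurrence of random walks on $\Z$ driven by generalized P\'olya urns, critical case included. It rests on Kolmogorov's zero-one law and on one optional stopping identity. Their two other theorems are also recovered.
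\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} 60F20, 60K35.

\section{Introduction}

In a directed linearly reinforced random walk on a graph, each oriented edge carries a weight which grows by a fixed amount at every crossing, and the walk chooses its next edge with probability proportional to the weight. The successive exits from a vertex are then the draws of a P\'olya urn, so by de Finetti's theorem the walk is a random walk in a random environment. On $\Z$ its recurrence is therefore decided by Solomon's theorem \cite{Sol}. On trees, Pemantle \cite{Pem} used a representation of this kind to find a phase transition for the undirected model.

Following a question of Bena\"{\i}m, Raimond and Schapira \cite{RS} studied a nonlinear version on $\Z$. The walk jumps to the right with probability $f(\alpha)$, where $\alpha$ is the relative weight of the right edge at its current position. The draws at a site are in general no longer exchangeable. The main theorem of \cite{RS} says that, when $f\ge 1/2$, the walk is recurrent exactly when the expected total drift of one urn is at most $1$. This is the analogue for urns of Zerner's criterion for cookie random walks \cite{Z1}.

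The proof in \cite{RS} is modelled on \cite{Z1}. The other closely related proof is the one Zerner gave for strips in \cite{Z2}, which also covers $\Z$. All three compare the position of the walk with the drift it has accumulated, and so does ours. What we simplify is the work surrounding this comparison.
\begin{itemize}
\item In \cite{RS} and \cite{Z2} the zero-one law comes from a surgery on paths (\cite[Lemma 4.2]{RS}, \cite[Lemma 9]{Z2}), followed by a martingale convergence or a renewal argument. We observe instead that recurrence is a tail event of the independent urns.
\item In \cite{RS} and \cite{Z1} the contribution of the returns to the origin is controlled by the conditional Borel--Cantelli lemma and a density argument (\cite[Lemma 5.2]{RS}, \cite[Lemma 6]{Z1}). In \cite[Section 4]{Z2} the walk is stopped on leaving a large interval, and the drift collected on the negative side is bounded separately. We adapt this last idea: we reflect the walk at $0$ and stop it after $m$ visits to $0$, which leaves no drift on the negative side.
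\item All three papers use the surgery to settle the critical case. We only use that an urn can always reach the set $\{f>1/2\}$.
\end{itemize}
Thus the surgery disappears, and the probability of never returning to the starting point plays no role.

The other ingredients are borrowed. The drift martingale and the averaging over sites are from \cite{Z1}, and Lemma \ref{restr} below is a pathwise form of \cite[Lemma 3]{Z1}. The construction of the walk from draws made in advance is in \cite{RS}; for its use with cookies see \cite{HS,ABO}. No result of these papers is assumed here.

The plan is the following. Section 2 describes the model and states the results. The proof of the criterion occupies sections 3, 4 and 5. The last two sections, which are not needed for it, recover the other theorems of \cite{RS}: section 6 treats functions with a unique fixed point, and section 7 gives an example of a phase transition.

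\section{Notation}

\subsection{The urn model}
Fix a continuous function $f:[0,1]\to(0,1)$, and $\kappa>0$ such that $\kappa\le f\le 1-\kappa$. The urn process started from $(\alpha_0,l_0)\in[0,1]\times(0,+\infty)$, which goes back to \cite{HLS}, is defined as follows. Set $l_k=l_0+k$. Given the first $k$ draws, the next one is Red ($\epsilon_{k+1}=1$) with probability $f(\alpha_k)$, and Blue ($\epsilon_{k+1}=-1$) otherwise. Then
\begin{equation}\label{urn}
\alpha_{k+1}=\alpha_k+\frac{1_{\{\epsilon_{k+1}=1\}}-\alpha_k}{l_{k+1}}.
\end{equation}
The total drift of the urn, when it makes sense in $[-\infty,+\infty]$, is
$$\delta_\infty=\sum_{k\ge 0}(2f(\alpha_k)-1).$$

\subsection{Generalized reinforced random walks}
Put independent urn processes at the sites $x\in\Z$, started from given states $w_0^x=(\alpha_0^x,l_0^x)$. Quantities attached to the urn at $x$ carry a superscript $x$. The walk $X$ starts from $0$, and on its $k$-th visit to $x$ it jumps to $x+\epsilon_k^x$. We call a walk recurrent if it visits each site of its state space infinitely often, and write $R$ for the event that $X$ is recurrent. We use the two hypotheses of \cite{RS}.

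\begin{Hypo}\label{H1}
The state $w_0^x$ is the same for all $x\ge 1$.
\end{Hypo}

\begin{Hypo}\label{H2}
Hypothesis \ref{H1} holds, and $w_0^x$ is also the same for all $x\le -1$.
\end{Hypo}

\subsection{Statement of the main results}
The three statements below are Theorems 2.1, 2.2 and 2.3 of \cite{RS}. The first is the recurrence criterion. It is stated there for smooth $f$, but continuity is enough.

\begin{theo}\label{theo1}
Let $f\ge 1/2$ and let Hypothesis \ref{H1} hold. If $\E[\delta^1_\infty]\le 1$, then $X$ is a.s. recurrent. If $\E[\delta^1_\infty]>1$, then $X_n\to+\infty$ a.s.
\end{theo}

The second allows drifts of both signs.

\begin{theo}\label{theo2}
Let $f$ be $C^3$ with a unique fixed point $p$, and let Hypothesis \ref{H2} hold.
\begin{itemize}
\item If $p\ne 1/2$, then $\pp[R]=0$.
\item If $p=1/2$ and $f'(1/2)=0$, then $\pp[R]=0$ as soon as $\E[\delta^1_\infty]>1$ or $\E[\delta^{-1}_\infty]<-1$.
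\end{itemize}
In both cases $\delta^x_\infty$ and $\E[\delta^x_\infty]$ are well defined for every $x$.
\end{theo}

The third is a phase transition in the initial weight.

\begin{theo}\label{theo3}
There are a $C^3$ function $f\ge1/2$, whose only fixed point is $1/2$, and a number $l_*>0$ with the following property. If $w_0^x=(1/2,l)$ for all $x$, then $X$ is a.s. recurrent for $l\ge l_*$ and a.s. transient for $l<l_*$.
\end{theo}

\section{Preliminaries on urns}

Theorem \ref{theo1} needs only two elementary facts about urns.

\begin{lem}\label{elem}
\emph{(i)} Almost surely each color is drawn infinitely often.

\emph{(ii)} Let $I\subset[0,1]$ be an interval of positive length. There is an $n$, depending only on $I$ and $l_0$, such that $\pp[\alpha_n\in I]\ge\kappa^n$.
\end{lem}

\begin{proof}
The probability that $n$ given consecutive draws avoid a given color is at most $(1-\kappa)^n$, whence (i). Next, $\alpha_n$ takes each of the values $(l_0\alpha_0+r)/(l_0+n)$, $0\le r\le n$, with probability at least $\kappa^n$. These values come within $(l_0+1)/(l_0+n)$ of every point of $[0,1]$, whence (ii).
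\end{proof}

\section{A zero-one law}

For $x\ge 0$, let $Y^x$ be the walk reflected at $x$. It starts from $x$, always jumps from $x$ to $x+1$, and at the sites larger than $x$ it follows the same draws as $X$. Thus $Y^x$ is a function of the urns at $x+1,x+2,\dots$ We write $Y=Y^0$.

From now on we discard the null event on which Lemma \ref{elem}(i) fails for some urn. If one of our walks visits a site infinitely often, it then visits the neighboring sites of its state space infinitely often. Hence each $Y^x$ is recurrent or tends to $+\infty$, while $X$ is recurrent or tends to $+\infty$ or to $-\infty$.

\begin{lem}\label{restr}
For every $x\ge0$, the steps of $Y$ along the edges of $[x,+\infty)$, taken in order, form the path $Y^x$. The same holds for the steps of $X$ on the event $\{\sup_n X_n=+\infty\}$.
\end{lem}

\begin{proof}
The walk is unbounded above. So at the start, and whenever it is at $x$, it will make a further step in $[x,+\infty)$. The first such step goes from $x$ to $x+1$, and no draw at a site larger than $x$ is used in the meantime. At the sites larger than $x$ the walk obeys the same rule as $Y^x$.
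\end{proof}

\begin{lem}\label{01}
Either $Y$ is a.s. recurrent, or $Y_n\to+\infty$ a.s. If $f\ge1/2$, then $X$ is a.s. recurrent in the first case, and $X_n\to+\infty$ a.s. in the second.
\end{lem}

\begin{proof}
By Lemma \ref{restr}, for every $x$, $Y$ is recurrent if and only if $Y^x$ is. So the recurrence of $Y$ is a tail event of the independent urns at $1,2,\dots$, and Kolmogorov's zero-one law gives the first claim.

If $f\ge 1/2$, then $X$ is a submartingale. Stopped on hitting $a\ge1$, it is bounded above and so converges a.s. As the steps are $\pm1$, it must hit $a$. Thus $\sup_nX_n=+\infty$ a.s., and by Lemma \ref{restr}, $X$ is recurrent exactly when $Y$ is.
\end{proof}

\section{The case of a non-negative drift}\label{secpos}

We assume Hypothesis \ref{H1} and work with $Y$ only. Let $T_a$ be its hitting time of $a$, which is finite, and let $L_n^x=\#\{j<n: Y_j=x\}$. The drift accumulated before time $n$, at a site $x\ge1$ and in total, is
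$$D_n^x=\sum_{k<L_n^x}(2f(\alpha_k^x)-1),\qquad D_n=\sum_{x\ge1}D_n^x.$$
Given the past, a step from $x\ge 1$ at time $n$ has mean $2f(\alpha^x_{L_n^x})-1$, and a step from $0$ equals $1$. Hence
\begin{equation}\label{mart}
M_n=Y_n-L_n^0-D_n\quad\text{is a martingale, with }M_0=0.
\end{equation}
By Lemma \ref{restr} applied at $x-1$, the variable $D^x_{T_{x+k}}$ is a function of the urns at $x,x+1,\dots$, and this function is the same for all $x\ge1$. Its mean $d_k$ therefore does not depend on $x$, and
\begin{equation}\label{sum}
\E[D_{T_a}]=d_1+\dots+d_{a-1}.
\end{equation}

Assume now that $f\ge1/2$. Then $d_k$ increases to $d:=\E[D^1_\infty]$.

\begin{lem}\label{key}
We have $\pp[Y_n\to+\infty]\le d\le 1$.
\end{lem}

\begin{proof}
For every stopping time $\tau\le T_a$,
\begin{equation}\label{stop}
\E[Y_\tau]=\E[L^0_\tau]+\E[D_\tau].
\end{equation}
Indeed this holds at $\tau\wedge n$ by \eqref{mart}. We then let $n\to\infty$, using bounded convergence on the left and monotone convergence on the right.

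Taking $\tau=T_a$ gives $d_1+\dots+d_{a-1}\le a$ for all $a$, so $d\le1$.

Now take $\tau=T_a\wedge\inf\{n: L_n^0=m\}$. We have $Y_\tau\ge0$, with $Y_\tau=a$ on $\{L^0_\infty<m\}$. Moreover $L^0_\tau\le m$ and $D_\tau\le D_{T_a}$. So \eqref{stop} and \eqref{sum} give
$$a\,\pp[L^0_\infty<m]\le m+ad.$$
Divide by $a$, let $a\to\infty$, and then let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
We consider the two cases of Lemma \ref{01}. If $Y$ is a.s. recurrent, it uses all the draws at site $1$, so $\E[\delta^1_\infty]=d\le1$.

Suppose that $Y_n\to+\infty$ a.s. Then $\E[D^1_\infty]=1$ by Lemma \ref{key}. Since $\delta^1_\infty\ge D^1_\infty$, to get $\E[\delta^1_\infty]>1$ it suffices to show that $\delta^1_\infty>D^1_\infty$ with positive probability.

As $d>0$, $f$ is not identically $1/2$, so $f>1/2$ on an interval $I$ of positive length. Choose $k$ with $\pp[L^1_\infty=k]>0$. On the event $\{L^1_\infty=k\}$ the walk reads only $k$ draws at site $1$, so this event is determined by these $k$ draws and by the other urns. Condition on these data and apply Lemma \ref{elem}(ii) to the urn restarted from $(\alpha^1_k,l^1_k)$. For some $n$ we get
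$$\pp[L^1_\infty=k,\ \alpha^1_{k+n}\in I]\ge\kappa^n\,\pp[L^1_\infty=k]>0.$$
On this event $\delta^1_\infty-D^1_\infty\ge 2f(\alpha^1_{k+n})-1>0$.
\end{proof}

\begin{rem}
Only the last paragraph is specific to urns. For i.i.d. stacks of cookies with strengths in $[1/2,1-\kappa]$, which may run out of drift, it can be replaced by the following small finite modification argument. Let $B^x$ be the number of left jumps of $Y$ from $x\ge1$. It is finite, it depends only on the sites $x,x+1,\dots$, and its law does not depend on $x$. Choose $j$ with $\pp[B^2=j]>0$. If $B^2=j$ and the first $j+1$ draws at $1$ are Red, then $B^1=0$. Hence $\pp[B^2=0]=\pp[B^1=0]>0$. If $B^2=0$ and the first draw at $1$ is Red, site $1$ is visited only once. The remaining cookies have positive expected drift, because the first one carries less than $1=d$. So again $\E[\delta^1_\infty]>1$.
\end{rem}

\section{The case of a unique fixed point}

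In this section $f$ is $C^3$ and has a unique fixed point $p$, but may take values below $1/2$. The function $h(\alpha)=f(\alpha)-\alpha$ is then positive on $[0,p)$ and negative on $(p,1]$. The drift is controlled by one moment bound, which we obtain by the usual Lyapunov function method of stochastic approximation.

\begin{lem}\label{moment}
Let $J\subset[0,1]$ be a closed interval, and let $y(\alpha)$ be the distance from $\alpha$ to $J$. Assume either that $p$ is interior to $J$, or that $J=\{p\}$ and $f'(p)=0$. Then, from any initial state, $\E[y(\alpha_n)^4]=O(n^{-2})$.
\end{lem}

\begin{proof}
Outside $J$ the ratio $|h|/y$ is positive and continuous. As $y\to0$ it tends to $+\infty$ in the first case and to $1$ in the second. So for $K$ large enough, $(4+2Ky^2)|h|/y\ge3$ outside $J$. The function $V=y^4e^{Ky^2}$ is then $C^2$ on $[0,1]$ and satisfies
$$V'h\le-3V,\qquad |V''|\le Cy^2,$$
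for some constant $C$. Put $t=1/l_{n+1}\le1$ and $v_n=\E[V(\alpha_n)]$. By \eqref{urn}, the increment $\alpha_{n+1}-\alpha_n$ has modulus at most $t$ and conditional mean $t\,h(\alpha_n)$. Taylor's formula gives
$$v_{n+1}\le(1-3t)v_n+Ct^2\big(\E[y(\alpha_n)^2]+t^2\big).$$
Since $Ct^2y^2\le ty^4/2+C^2t^3/2$ and $y^4\le V$, we obtain
$$v_{n+1}\le(1-5t/2)v_n+C't^3.$$
Set $u_n=l_n^2v_n$ and note that $l_n=(1-t)l_{n+1}$. For $n$ large,
$$u_{n+1}\le\frac{1-5t/2}{(1-t)^2}\,u_n+C't\le(1-t/4)u_n+C't\le\max(u_n,4C').$$
Thus $(u_n)$ is bounded.
\end{proof}

Write $\Delta_+=\sum_k(2f(\alpha_k)-1)_+$ and $\Delta_-=\sum_k(2f(\alpha_k)-1)_-$. If one of them has finite mean, then $\delta_\infty=\Delta_+-\Delta_-$ and its mean are well defined.

\begin{prop}\label{drift}
The following hold from any initial state.
\begin{itemize}
\item If $p>1/2$, then $\E[\Delta_-]<\infty$ and $\delta_\infty=+\infty$ a.s. If $p<1/2$, then $\E[\Delta_+]<\infty$ and $\delta_\infty=-\infty$ a.s.
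\item Let $p=1/2$ and $f'(1/2)=0$. Then $\E[\Delta_-]<\infty$ if $f''(1/2)\ge0$, and $\E[\Delta_+]<\infty$ if $f''(1/2)\le0$.
\end{itemize}
\end{prop}

\begin{proof}
If $p>1/2$, take for $J$ a closed neighborhood of $p$ on which $f>1/2$. Then $2f-1\ge c-Cy^4$ on $[0,1]$ for some $c,C>0$, and $\sum_n\E[y(\alpha_n)^4]<\infty$ by Lemma \ref{moment}. Both claims follow. The case $p<1/2$ is symmetric.

For the second item take $J=\{1/2\}$. We have
$$2f(\alpha)-1=f''(1/2)\,y(\alpha)^2+O(y(\alpha)^3).$$
By Lemma \ref{moment} and Jensen's inequality, $\E[y(\alpha_n)^3]=O(n^{-3/2})$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Proposition \ref{drift} gives the last assertion, and shows that $\E[\delta^1_\infty]=+\infty$ if $p>1/2$ and $\E[\delta^{-1}_\infty]=-\infty$ if $p<1/2$. The walk $-X$ is of the same type as $X$, for the function $\alpha\mapsto 1-f(1-\alpha)$, and the total drift of its urn at $1$ is $-\delta^{-1}_\infty$. So it is enough to prove that $\E[\delta^1_\infty]>1$ implies $\pp[R]=0$. In this case $\E[\Delta^1_-]<\infty$.

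Whatever the past, the next $a$ steps of $Y$ all go right with probability at least $\kappa^a$. Hence $\E[T_a]<\infty$. Since $|D^x_{T_a}|\le T_a$, the identity \eqref{sum} remains valid. Since $M$ has bounded increments, optional stopping at $T_a$ gives
$$d_1+\dots+d_{a-1}\le a\quad\text{for all }a.$$
If $Y$ were a.s. recurrent, monotone convergence applied separately to the positive and negative terms would give $d_k\to\E[\delta^1_\infty]>1$, contradicting this bound. By Lemma \ref{01}, $Y_n\to+\infty$ a.s. But $Y$ is recurrent on $R$, by Lemma \ref{restr}. Therefore $\pp[R]=0$.
\end{proof}

\section{An example}

We end with an explicit function for which the phase transition occurs.

\begin{proof}[Proof of Theorem \ref{theo3}]
Take
$$f(\alpha)=\frac12+6\Big(\alpha-\frac12\Big)_+^4.$$
This function is $C^3$ and takes its values in $[1/2,7/8]$. Its only fixed point is $1/2$, where $f'$ and $f''$ vanish. For the urn started from $(1/2,l)$, set
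$$g_n(l)=\E[2f(\alpha_n)-1],\qquad g(l)=\sum_{n\ge0} g_n(l)=\E[\delta_\infty].$$
By Proposition \ref{drift}, $g$ is finite.

With $S_n=\epsilon_1+\dots+\epsilon_n$ we have $\alpha_n=1/2+S_n/(2l+2n)$. So $f(\alpha_n)$ is a nondecreasing function of $S_n$ and a nonincreasing function of $l$. Run two urns with $l\le l'$ from the same uniform variables. Their sums $S_n$ and $S'_n$ have the same parity, and when they are equal the first urn draws Red whenever the second does. Thus $S_n\ge S'_n$ for all $n$, and each $g_n$ is nonincreasing.

Each $g_n$ is also continuous, being a finite sum over sequences of colors, and tends to $0$ as $l\to+\infty$. By dominated convergence, $g$ is continuous and nonincreasing on $(0,+\infty)$, and tends to $0$ at $+\infty$.

On the event that the first $n\ge1$ draws are Red, $\alpha_1,\dots,\alpha_n$ all tend to $1$ as $l\to0$. By Fatou's lemma,
$$\liminf_{l\to0}g(l)\ge\sum_{n\ge1}\frac12\Big(\frac78\Big)^{n-1}\frac34=3.$$
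Hence $\{l: g(l)\le1\}=[l_*,+\infty)$ for some $l_*>0$, and Theorem \ref{theo1} concludes the proof.
\end{proof}

\end{document}
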